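\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lv}{\boldsymbol{\ell}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fluctuations of the nodal count on trivalent metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Band and Berkolaiko conjectured that the nodal surplus of a metric graph with rationally independent edge lengths has variance of order $\beta$, the first Betti number. We prove the lower bound, up to a logarithm, for all simple $3$-regular graphs: the variance is at least $c\beta/\log\beta$, and every interval of length $o(\sqrt{\beta/\log\beta})$ has vanishing probability. The bounds are uniform in the graph and in the lengths, and nothing is assumed about girth, expansion or localization. The proof rests on an explicit formula for the Barra--Gaspard measure on the trace space, and on a Hardy space orthogonality that takes the place of independence. The formula also shows that the semiclassical measures of these graphs are characterized by triangle inequalities.
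\end{abstract}
\maketitle

\section{Introduction}
A metric graph $(\Gamma,\lv)$ is built from a finite graph by giving each edge $e$ a length $\ell_e>0$. Its Laplacian acts as $-d^2/dx^2$ on continuous functions whose outgoing derivatives sum to zero at every vertex. By results of Friedlander \cite{Fri}, Berkolaiko and Liu \cite{BL} and Alon \cite{Alon}, a generic eigenvalue of a graph without loops is simple, and its eigenfunction vanishes at no vertex. A main reason for proving such results is that they allow zeros to be counted. If the $n$-th eigenfunction is generic, it has $n-1+\sigma_n$ zeros, where the \emph{nodal surplus} $\sigma_n$ lies between $0$ and the first Betti number $\beta$ \cite{GSW,Ber}. For $\Q$-independent lengths the sequence $\sigma_n$ has a limiting distribution $\sigma$, symmetric about $\beta/2$ \cite{ABB1}. The next question is:
\begin{center}
\textbf{How large are the fluctuations of $\sigma$?}
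\end{center}

Following Gnutzmann, Smilansky and Weber \cite{GSW}, Alon, Band and Berkolaiko \cite[Conjecture 3.1]{ABB2} conjectured a Gaussian limit as $\beta\to\infty$, together with the bounds
\begin{equation}\label{eq:conj}
\beta/C\le\Var(\sigma)\le C\beta
\end{equation}
for all graphs of large $\beta$ and all $\Q$-independent lengths; see also the survey \cite{BGn}. This paper concerns the lower bound. The conjecture was proved in \cite{ABB1,ABB2} for graphs with disjoint cycles, stowers and mandarins, where $\sigma$ is essentially a sum of simple local terms. No such decomposition is available when the degree is bounded and the cycles overlap. For ladders, hexagonal lattices or random $3$-regular graphs, we know of no published proof that the variance even tends to infinity.

In Theorem \ref{thm:main} we show that on \emph{every} large simple $3$-regular graph, $\sigma$ is spread over a range of order at least $\sqrt{\beta/\log\beta}$. This falls short of \eqref{eq:conj} in three ways: a logarithm is lost, the degree must be three, and we prove no upper bound. The proof has three steps.

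First step: Computing the measure. Spectral averages are integrals against the Barra--Gaspard measure \cite{BG}. In the natural coordinates the phases $k\ell_e$ are independent, but changing one of them may change the eigenfunction everywhere. We use instead the trace space of \cite{Alon}, in which the eigenfunction can be changed near one vertex and nowhere else. The price is a non-local density of Kac--Rice type, the absolute value of a determinant $P$ (Theorem \ref{thm:density}).

Second step: Finding many switches. When the value of the eigenfunction at a vertex passes through zero, $\sigma$ can jump by one. We show that such crossings carry a definite amount of mass at a positive proportion of the vertices. This requires a form of the genericity theorem that is uniform in the graph. The idea of extracting fluctuations from many nearly degenerate points comes from the work of Nazarov and Sodin \cite{NS} on random waves. There the points can be resolved almost independently, whereas here they are coupled through $P$.

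Third step: Orthogonality. We choose the crossings so that $P$ has no zeros when their parameters lie in the upper half-plane, in the spirit of the stable polynomials of Kurasov and Sarnak \cite{KS}. The density is then $|F|^2$ with $F$ holomorphic. A jump in one parameter creates negative frequencies in that parameter alone, so different jumps are almost orthogonal and cannot cancel.

Section 2 fixes the notation and Section 3 states the results. The three steps are carried out in Section 4, Sections 5--6, and Section 7. Section 8 discusses what remains open.

\section{Preliminaries and notation}
\begin{ass}\label{ass}
The graph $\Gamma$ is finite, connected and $3$-regular, with no loops or multiple edges.
\end{ass}
This is assumed throughout. The graph has $V$ vertices and $N=3V/2$ edges, and $\beta=V/2+1$. Positive constants $c,C$ may depend on parameters that have been fixed, but never on $\Gamma$ or $\lv$.

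\subsection{Traces}
A \emph{half-edge} is a pair $h=(v,e)$ with $v$ an endpoint of $e=e(h)$. We write $h\ni v$, and $\bar h$ denotes the other half of $e$. For a real eigenfunction $f$ with eigenvalue $k^2>0$, let $f_v$ be its value at $v$ and $d_h$ its outgoing derivative along $h$, divided by $k$. The \emph{trace} at $v$ is
\[
\xv_v=(f_v,d_v),\qquad d_v=(d_h)_{h\ni v},\qquad \sum_{h\ni v}d_h=0 .
\]
The number $m_e=f_v^2+d_h^2$ is the same for both halves of $e$, and $a_e=\sqrt{m_e}$ is the \emph{amplitude} of $f$ on $e$. Put $\theta_e=k\ell_e \bmod 2\pi$. Conversely, any vectors $\xv_v$ with matching non-zero amplitudes determine $\theta$, and form the trace of an eigenfunction. The \emph{secular manifold} $\Sigma\subset\T^N=(\R/2\pi\mathbb{Z})^N$ is the set of $\theta$ that admit an eigenfunction.

When no $f_v$ vanishes we define \emph{resistances}, which may be negative, by
\[
r_h=\frac{d_h}{f_v\,m_{e(h)}},\qquad r_e=r_h+r_{\bar h}.
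\]
A \emph{cycle} is a function $j$ on half-edges that sums to zero on every edge and at every vertex. On the $\beta$-dimensional space of cycles consider the form
\[
H(j)=\sum_h r_hj_h^2,\qquad P=\det H=\sum_{T}\prod_{e\notin T}r_e .
\]
The determinant is taken in an integral basis, and $T$ runs over the spanning trees. We write $\ind H$ for the number of negative eigenvalues.

\subsection{The nodal surplus distribution}
We use two known facts.
\begin{enumerate}
\item Outside a subset of $\Sigma$ of dimension at most $N-2$, the eigenvalue is simple and no $f_v$ or $d_h$ vanishes \cite[Theorem 3.2 and its proof]{Alon}. We call such points \emph{generic}. Near them $\Sigma$ is smooth with normal $(m_e)_e$ \cite{CdV}. In particular, $\sin\theta_e\neq0$ almost everywhere.
\item The map $\Sigma\to\T^{N-1}$ that forgets $\theta_e$ is two-to-one almost everywhere. Let $\mu_e$ be the probability measure on $\Sigma$ under which the other phases are independent and uniform, and the two sheets have equal weight. The surplus is a function of the generic point of $\Sigma$, and for $\Q$-independent $\lv$ the density of indices $n$ with $\sigma_n\in I$ is
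\begin{equation}\label{eq:mix}
\mathbb{P}(\sigma\in I)=\sum_e\frac{\ell_e}{L}\,\mu_e(\sigma\in I),\qquad L=\sum_e\ell_e .
\end{equation}
See \cite{BG,CdV,ABB1} and \cite[Section 3.3]{ABB2}.
\end{enumerate}
From now on we fix an edge $e_0$ and an endpoint $o$ of it, and write $\mu=\mu_{e_0}$.

\section{Main results}
\begin{thm}[Fluctuations]\label{thm:main}
For every $\varepsilon>0$ there are $c>0$ and $\beta_0$ with the following property. If $\Gamma$ satisfies Assumption \ref{ass} with $\beta\ge\beta_0$, and $\lv$ is $\Q$-independent, then every interval $I$ of length at most $c\sqrt{\beta/\log\beta}$ satisfies
\[
\mathbb{P}(\sigma\in I)\le\varepsilon .
\]
\end{thm}
Taking $\varepsilon=\frac12$ and $I$ centered at the mean gives the following.
\begin{cor}[Variance]\label{cor:var}
There are absolute constants $c>0$ and $\beta_0$ such that $\Var(\sigma)\ge c\beta/\log\beta$ for all such graphs with $\beta\geq\beta_0$ and all $\Q$-independent lengths.
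\end{cor}

Let $\mathcal{C}$ be the set of $m\in\R_+^N$ whose amplitudes satisfy the strict triangle inequalities at every vertex. If the edges at $v$ are numbered $1,2,3$, put
\[
D_v(m)=2\left((m_1-m_2)^2+(m_1-m_3)^2+(m_2-m_3)^2\right).
\]
By Lemma \ref{lem:vertex} below, a point $m\in\mathcal{C}$ with $D_v\ne0$ determines $\xv_v$ up to the four choices $(\pm f_v,\pm d_v)$. It therefore determines the triple $(r_h)_{h\ni v}$ up to one sign. A \emph{configuration} is a point $m$ together with a choice of this sign at every vertex.

\begin{thm}[The Barra--Gaspard measure]\label{thm:density}
Under $\mu$, the configuration of the eigenfunction normalized by $m_{e_0}=1$ has law proportional to
\begin{equation}\label{eq:density}
|P|\,\prod_vD_v^{-1/2}\prod_{e\ne e_0}dm_e\qquad\text{on }\mathcal{C},
\end{equation}
times the counting measure on the signs. Moreover, $\sigma=\ind H$ almost surely.
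\end{thm}

A \emph{semiclassical measure} is a weak limit of $|f_n|^2dx$ along normalized eigenfunctions with $k_n\to\infty$. Colin de Verdi\`ere \cite{CdV} described these measures through the Gauss map of $\Sigma$, and computed them for some small graphs, including the three-edge star. For trivalent graphs the answer is explicit.

\begin{cor}[Semiclassical measures]\label{cor:semi}
For $\Q$-independent $\lv$, the semiclassical measures are exactly the probability measures $\sum_em_e\,dx_e$ with $m\in\overline{\mathcal{C}}$.
\end{cor}

\section{The trace space of a trivalent graph}
We begin with a single vertex, whose half-edges are numbered $1,2,3$. Write $e_2(r)=r_1r_2+r_1r_3+r_2r_3$.

\begin{lem}\label{lem:vertex}
If $m_h=f^2+d_h^2$ and $\sum d_h=0$, then
\begin{equation}\label{eq:solve}
|d|^4=D(m),\qquad 3f^2=\sum m_h-|d|^2 .
\end{equation}
Thus $m$ determines $(f,d)$ up to the signs of $f$ and of $d$. A solution with $f\ne0$ exists exactly when the amplitudes satisfy the strict triangle inequalities. The Jacobian of $(f,d_1,d_2)\mapsto m$ has modulus $4|f||d|^2$. Finally, whenever $\sum j_h=0$ and the denominators are non-zero,
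\begin{equation}\label{eq:ids}
\begin{gathered}
\sum m_hr_h=0,\qquad e_2(r)=-\frac{|d|^2}{2m_1m_2m_3},\\
\sum\frac{j_h^2}{d_h}=\frac{2(d_1j_2-d_2j_1)^2}{|d|^2}\sum\frac1{d_h}.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
When $\sum d_h=0$ we have $\sum d_h^4=|d|^4/2$, which gives \eqref{eq:solve}. Hence $m$ determines $f^2$, each $d_h^2$, and each product $2d_1d_2=d_3^2-d_1^2-d_2^2$. Next,
\begin{multline}\label{eq:heron}
\Big(\sum m_h\Big)^2-D\\
=3(a_1+a_2+a_3)(a_2+a_3-a_1)(a_1+a_3-a_2)(a_1+a_2-a_3),
\end{multline}
so the triangle inequalities are necessary. If they hold, define $f^2>0$ by \eqref{eq:solve} with $|d|^2$ replaced by $\sqrt D$, and put $y_h=m_h-f^2$. Then $\sum y_h=\sqrt D$ and $\sum y_h^2=D/2$. These equations force $y_h\ge0$ and $\sum\pm\sqrt{y_h}=0$ for some signs. The Jacobian and \eqref{eq:ids} follow by direct computation, using $e_2(d)=-|d|^2/2$.
\end{proof}

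The formula $\sigma=\ind H$ is a form of the nodal--magnetic theorem \cite{CdV2,BW}. We include its short proof.

\begin{proof}[Proof of Theorem \ref{thm:density}]
We work where no $f_v$, $d_v$ or $\sin\theta_e$ vanishes. Define the symmetric matrix $M=M(\theta)$ by
\[
(Mg)_u=\sum_{v\sim u}\frac{g_v-g_u\cos\theta_{uv}}{\sin\theta_{uv}} .
\]
For $g=f$ the summands are the $d_h$. Hence $Mf=0$ and $r_{uv}=\sin\theta_{uv}/(f_uf_v)$, and for every function $\varphi$ on the vertices,
\begin{equation}\label{eq:ground}
-\langle\varphi f,M(\varphi f)\rangle=\sum_{e=uv}\frac{(\varphi_u-\varphi_v)^2}{r_e}.
\end{equation}
Let $M^{(o)}$ be $M$ with the row and column of $o$ removed. By the matrix-tree theorem,
\begin{equation}\label{eq:tree}
|\det M^{(o)}|=|P|\prod_e|r_e|^{-1}\prod_{v\ne o}f_v^{-2}.
\end{equation}
In particular, the eigenvalue is simple if and only if $P\ne0$.

\emph{The surplus.} The eigenfunction has $\lfloor k\ell_e/\pi\rfloor+\one_{r_e<0}$ zeros on $e$. The form $\int(g'^2-k^2g^2)$ splits orthogonally into functions vanishing at the vertices and edgewise solutions. So the number $n-1$ of eigenvalues below $k^2$ is $\sum_e\lfloor k\ell_e/\pi\rfloor+\ind(-M)$. Now consider the form $\sum y_e^2/r_e$ on $\R^N$. By \eqref{eq:ground}, its index on gradients is $\ind(-M)$. The orthogonal complement of the gradients consists of the vectors $(r_ej_e)$ with $j$ a cycle, where the form equals $H$. Thus $\#\{e:r_e<0\}=\ind(-M)+\ind H$, and $\sigma=\ind H$.

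\emph{The density.} Normalize $f_o=1$. Since $\langle f,\partial_{\theta_e}Mf\rangle=m_e$, the Jacobian of $Mf$ with respect to $(\theta_{e_0},(f_v)_{v\neq o})$ has modulus $m_{e_0}|\det M^{(o)}|$. By the coarea formula, $\mu$ is proportional to
\[
m_{e_0}|\det M^{(o)}|\,\delta(Mf)\,\delta(f_o-1)\,d\theta\,df .
\]
For fixed vertex values, $\partial d_h/\partial\theta_e=d_{\bar h}/\sin\theta_e$. Writing $m_h=f_v^2+d_h^2$, we obtain
\[
d\theta_e=2|\sin\theta_e|\,\delta(m_h-m_{\bar h})\,dd_h\,dd_{\bar h}.
\]
With \eqref{eq:tree}, the measure becomes a multiple of
\[
\delta(f_o-1)\;m_{e_0}|P|\prod_e\delta(m_h-m_{\bar h})\prod_v|f_v|\,d\xv_v .
\]
Apart from the first factor this is invariant under dilations, so we may replace that factor by $\delta(m_{e_0}-1)$. By Lemma \ref{lem:vertex}, $|f_v|\,d\xv_v$ is $\frac14D_v^{-1/2}$ times Lebesgue measure in the three $m_h$, which gives \eqref{eq:density}.

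The excluded sets are $\mu$-null. They are also null for \eqref{eq:density}: the equation $r_e=0$ is non-trivial because $r_h$ depends on amplitudes on which $r_{\bar h}$ does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semi}]
By \cite[Theorem 2.1]{CdV}, every semiclassical measure has the form $\sum m_edx_e$, with $m$ coming from an eigenfunction for some lengths. Conversely, every $m$ that comes from a simple eigenvalue occurs, after normalization, for all $\Q$-independent $\lv$. The triangle inequalities are necessary because $(f,-d_1)=(f,d_2)+(0,d_3)$.

For sufficiency, note that $\mathcal{C}$ is convex in the amplitudes, and remains connected when the codimension two sets $D_v=0$ are removed. On what is left, the sum of $P^2$ over all signs is real analytic, and it is not identically zero by Theorem \ref{thm:density}. So almost every $m\in\mathcal{C}$ comes from a simple eigenvalue. The set of semiclassical measures is closed.
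\end{proof}

\section{Genericity that is uniform in the graph}
\subsection{Most vertices are regular}
\begin{defn}
A vertex $v$ is \emph{$\eta$-regular} if $|l(\xv_v)|\ge\eta|\xv_v|$ for each of the seven linear forms $l=f_v$, $l=d_h$ and $l=d_h-d_{h'}$, where $h\neq h'$ are half-edges at $v$.
\end{defn}

\begin{prop}\label{prop:regular}
There is a universal function $\omega(\eta)$, tending to $0$ as $\eta\to0$, such that $\mu(u\text{ is not $\eta$-regular})\le\omega(\eta)$ for every vertex $u$ at distance at least two from $o$.
\end{prop}
\begin{proof}
We use scattering matrices; see \cite{BK}. That of a single vertex is $S_0=\frac23\one\one^T-I$. Delete $o$, or both $o$ and $u$, and replace each deleted edge by a half-line attached at its remaining endpoint. For almost all phases, incoming waves determine a unique solution, and the outgoing waves are given by a symmetric unitary matrix.

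A diagonal entry $S_{hh}$ of this matrix extends to a holomorphic function of the variables $z_e=e^{i\theta_e}$ in the polydisc. It is bounded by one and equals $-\frac13$ at the origin. By Jensen's inequality,
\[
\mu(|S_{hh}|<\delta)\le\frac{\log3}{\log(1/\delta)} .
\]
We may therefore fix $\delta>0$ and assume that all these diagonal entries have modulus at least $\delta$. For $\chi\in\C^3$, let $\psi^\chi$ be the solution on $\Gamma-o$ with incoming waves $\chi$.

\emph{Fixed incoming waves.} Let $\chi$ be a coordinate vector, and condition on the phases of the edges that are not at $u$ or $o$. Let $Z=\mathrm{diag}(z_1,z_2,z_3)$ correspond to the edges at $u$. The waves $\zeta\in\C^3$ of $\psi^\chi$ arriving at $u$ satisfy
\[
\zeta=Z(w+\tilde SZS_0\zeta),\qquad\text{so}\qquad \zeta=Zw+Z\tilde SZS_0Zw+O(|z|^5).
\]
Here the contraction $\tilde S$ and the vector $w$ are blocks of the scattering matrix of $\Gamma-\{o,u\}$. The trace at $u$ is given by $f=\frac23\sum\zeta_h$ and $d_h=i(f-2\zeta_h)$.

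We claim that $l(\zeta)$ has a Taylor coefficient of order at most three and modulus at least $c|w|$. For $l=f$ or $l=d_h$ the linear terms suffice, since every $\zeta_h$ appears in $l$. For $l=d_2-d_3$, which is a multiple of $\zeta_2-\zeta_3$, use the coefficients of $z_2$, $z_3$ and $z_1z_2^2$. These are $w_2$, $-w_3$ and $\frac23(\tilde S_{22}w_1+\tilde S_{21}w_2)$, and $|\tilde S_{22}|\geq\delta$.

The vector $p=\det(I-Z\tilde SZS_0)\zeta$ is a polynomial of bounded degree with coefficients $O(|w|)$. By the claim, $l(p)$ has a coefficient of modulus at least $c|w|$. By compactness, normalized polynomials of bounded degree are rarely small on the torus, uniformly. Hence
\begin{equation}\label{eq:fixed}
|l(\xv_u(\psi^\chi))|\ge\eta_1|\xv_u(\psi^\chi)|
\end{equation}
with probability tending to one as $\eta_1\to0$, uniformly.

\emph{The true incoming waves.} Now condition on the phases of the edges not at $o$. Let $S$ be the scattering matrix of $\Gamma-o$, and let $Z$ correspond to the edges at $o$, with $e_0$ first. The eigenfunction is $\psi^\chi$ for a unit vector $\chi$ with
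\begin{equation}\label{eq:chi}
S\chi=\bar\chi,\qquad \chi=ZS_0ZS\chi .
\end{equation}
The first equation expresses that $f$ is real. It defines a three-dimensional real space $\Lambda$ that spans $\C^3$.

Let $\lambda$ be a non-zero linear form on $\C^3$. We claim that the $Z$ for which \eqref{eq:chi} has a unit solution with $\lambda(\chi)=0$ form a set of dimension at most one. Indeed, the unit vectors of $\Lambda\cap\ker\lambda$ form a set of dimension at most one. Each $\chi$ fixes the amplitudes at $o$, and hence fixes $\xv_o$ up to finitely many choices. If no $\chi_h$ vanishes, this leaves finitely many $Z$.

If, say, $\chi_3=0$, then $f_o=0$ and $|\chi_1|=|\chi_2|$, and only $z_3$ is free. There are finitely many such $\chi$. Otherwise the form $|\chi_1|^2-|\chi_2|^2=S_{11}\chi_1^2-S_{22}\chi_2^2$ would vanish on a real plane in $\Lambda$ spanning $\{\chi_3=0\}$, contrary to $S_{11}\ne0$. This proves the claim.

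Consider the set of $(\theta_2,\theta_3)$ for which, for some $\theta_1$, \eqref{eq:chi} has a unit solution with $|\lambda(\chi)|\le\eta_2$. It is compact, depends upper semicontinuously on $(S,\lambda,\eta_2)$, and is null when $\eta_2=0$. The pairs $(S,\lambda)$ with $\|\lambda\|=1$ and $|S_{hh}|\ge\delta$ form a compact set, and $(\theta_2,\theta_3)$ is uniform under $\mu$. Hence $|\lambda(\chi)|\ge\eta_2\|\lambda\|$ with probability tending to one as $\eta_2\to0$, uniformly.

Finally, take $\lambda(\chi)=l(\xv_u(\psi^\chi))$. Applying \eqref{eq:fixed} to the three coordinate vectors gives $\|\lambda\|\ge\eta_1|\xv_u(f)|/\sqrt3$. So $|l(\xv_u(f))|\ge\eta_1\eta_2|\xv_u(f)|/\sqrt3$ with probability close to one.
\end{proof}

\subsection{Many vertices are active}
Put
\[
\gamma_e=\frac1P\frac{\partial P}{\partial r_e},\qquad \xi_u=\sum_{h\ni u}r_h\gamma_{e(h)},
\]
and call $u$ \emph{active} if $|\xi_u|>\frac14$. Homogeneity gives $\sum_u\xi_u=\beta$, but we must show that this sum is not carried by a few vertices.

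Let $\alpha_h=\arctan(d_h/f_v)\bmod\pi$, so that $\alpha_h+\alpha_{\bar h}=\theta_e\bmod\pi$. Use $(\theta_e)_{e\ne e_0}$ as local coordinates on $\Sigma$, and for $e(h)\ne e_0$ set $J_h=\partial\alpha_h/\partial\theta_{e(h)}$. Then $J_h+J_{\bar h}=1$.

\begin{lem}\label{lem:J}
We have $\int|J_h|\,d\mu\le C$. If $u$ is not an endpoint of $e_0$, then $\sum_{h\ni u}J_h=2-\xi_u$.
\end{lem}
\begin{proof}
Let $e=e(h)$, and fix the phases other than $\theta_e,\theta_{e_0}$. The equations on the rest of the graph restrict the traces on the four halves of $e$ and $e_0$ to a fixed subspace of $\R^8$. Consider the pairs $(\theta_e,\theta_{e_0})$ that admit a non-zero solution in this subspace with $\alpha_h=\alpha$. As the subspace and $\alpha$ vary, these sets form one semialgebraic family. They therefore have a bounded number of components \cite{BCR}. A generic point with $\alpha_h=\alpha$ and $J_h\neq0$ is isolated in its set. The area formula now bounds $\int|J_h|\,d\mu$.

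For the identity, define a function on half-edges $h'$ by
\[
W^e_{h'}=\frac{m_{e(h')}}{m_e}\frac{\partial\alpha_{h'}}{\partial\theta_e}.
\]
Differentiating $\sum\tan\alpha_{h'}=0$ shows that $W^e$ sums to zero at every vertex. It sums to $1$ on $e$, to $-1$ on $e_0$, and to $0$ on the other edges. Differentiating $\log m_{e(h')}=\log f_v^2-2\log|\cos\alpha_{h'}|$ and summing against a cycle $j$ gives $\sum r_{h'}W^e_{h'}j_{h'}=0$.

For $h\ni u$, let $\kappa^h$ be the cycle with $H(\kappa^h,j)=j_h$ for all cycles $j$. Then $\kappa^h_h=\gamma_{e(h)}$. The function
\[
K=W^{e(h)}-\one_h+r_h\kappa^h
\]
sums to $-1$ at $u$ and on $e_0$, and to zero at all other vertices and edges. It also satisfies $\sum r_{h'}K_{h'}j_{h'}=0$ for all cycles. Since $H$ is non-degenerate, these properties determine $K$, so $K$ is the same for the three $h\ni u$. Summing $K_h=J_h-1+r_h\gamma_{e(h)}$ over them proves the identity.
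\end{proof}

\begin{prop}\label{prop:active}
For every $\varepsilon>0$ there is $c_1>0$ such that, for $V$ large, at least $c_1V$ vertices are active with $\mu$-probability at least $1-\varepsilon$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:J} and Markov's inequality, with probability at least $1-\varepsilon$ we have $\sum_h|J_h-\frac12|\le C_1V$, where $C_1=C_1(\varepsilon)$. Work on this event, and consider only vertices not on $e_0$.

Let $B(T)$ count the vertices with a half-edge satisfying $|J_h-\frac12|>T$. Since $\sum_{i\ge0}2^iB(2^i)\le2C_1V$, some $T=2^i$ with $i\le80C_1$ has $B(T)\le V/(40T)$.

Truncate each $J_h-\frac12$ to $[-T,T]$ and sum over the half-edges at the vertices considered. The two halves of an edge cancel, so the total is at most $4T$. A vertex that is neither active nor counted by $B(T)$ contributes $\frac12-\xi_u\ge\frac14$. Any other vertex contributes at least $-3T$. If $A$ vertices are active, then
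\[
4T\ge\tfrac14(V-2)-4T(A+B(T)),
\]
and hence $A\ge V/(40T)$ for $V$ large.
\end{proof}

\section{Passing a vertex value through zero}
Let $u$ be a vertex not on $e_0$. Its \emph{tripod} consists of $u$ and its neighbors $v_1,v_2,v_3$. The \emph{inner} edges are $e_i=uv_i$. Let $b_i,b_i'$ be the amplitudes of the other two edges at $v_i$, and let $\bb$ be the list of these six numbers. The neighbors may be adjacent to each other.

A \emph{fiber} is obtained by fixing all amplitudes except the inner ones, and all signs outside the tripod. By homogeneity we may rescale each fiber so that $\max\bb=1$. By Theorem \ref{thm:density} and Lemma \ref{lem:vertex}, the conditional law on a fiber is proportional to
\begin{equation}\label{eq:fiber}
|f_u|\,|P|\prod_{i=1}^3|d_{v_i}|^{-2}\,d\xv_u ,
\end{equation}
where $\xv_u$ is taken up to sign and each $v_i$ has two choices of sign.

Let $H_u$ be the part of $\sum r_hj_h^2$ that comes from the twelve half-edges at the tripod. Conservation at its four vertices and three inner edges makes $H_u$ a form on a five-dimensional space $\mathcal{J}_u$. Only $H_u$ changes along a fiber, so
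\begin{equation}\label{eq:five}
\text{$\sigma$ varies by at most $5$ on each fiber.}
\end{equation}

\subsection{Monotone arcs}
\begin{defn}
A pair $(\bb,y)$ with $y\in\R^3$ is \emph{admissible} if
\[
\sum y_i=0,\qquad \sum\frac1{y_i}>0,\qquad 0<|b_i-b_i'|<|y_i|<b_i+b_i' .
\]
Given small $\kappa,\rho>0$, its \emph{arc} is the curve in the fiber given by
\[
f_u=\rho t,\qquad d_u=(1+\kappa\rho t)y,\qquad t\in[-1,1].
\]
The sign at each $v_i$ is chosen so that the resistance of its inner half-edge is positive.
\end{defn}
That resistance cannot vanish, since this would force $b_i=b_i'$. Different arcs in a fiber are disjoint, and $(t,y)$ are coordinates on their union.

\begin{lem}\label{lem:arc}
Let $\K$ be a compact set of admissible pairs. There are $\kappa,\rho>0$ such that, on every arc from $\K$, the traces at the tripod extend holomorphically to $|t|<2$, with $f_{v_i}$ and $\sum_{h\ni v_i}d_h^2$ non-zero. Moreover,
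\[
H_u(t)=\frac{Q}{\rho t}+A(t),
\]
where $Q\geq0$ has rank one and $A$ is holomorphic, and $\im H_u(t)$ is negative definite on $\mathcal{J}_u$ when $\im t>0$.
\end{lem}
\begin{proof}
Take $\rho=1$ and work near $t=0$; rescaling $t$ then gives the statement. Holomorphy follows from the Jacobian in Lemma \ref{lem:vertex}. The half-edges at $u$ contribute
\[
\frac{Q}{t(1+\kappa t)}-t\sum\frac{j_i^2}{y_i^3}+O(t^2),\qquad Q=\sum\frac{j_i^2}{y_i}.
\]
By \eqref{eq:ids}, $Q\ge0$ has rank one, and it vanishes exactly when $(j_i)=p\,y$ for some scalar $p$.

At a neighbor, number the inner half-edge $1$ and differentiate in $m_1$, keeping $m_2,m_3$ fixed. We find $f'=(2fd_1\sum d_h^{-1})^{-1}$ and $r_h'=-f'/(f^2d_h)$, with one additional term when $h=1$. By \eqref{eq:ids},
\[
\frac{\partial}{\partial m_1}\sum r_hj_h^2=-\frac{(d_1j_2-d_2j_1)^2}{f^3d_1|d|^2}+Bj_1^2
\]
for a scalar $B$. By continuity this also holds when $d_2d_3=0$. Our choice of sign gives $fd_1>0$. Write $L_i$ for the linear form $d_1j_2-d_2j_1$ at $v_i$. Since $d_1\ne0$, the forms $p,L_1,L_2,L_3$ are coordinates on $\ker Q\subset\mathcal{J}_u$.

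Along the arc, $dm_{e_i}/dt=2\kappa y_i^2$ at $t=0$. Hence, on $\ker Q$,
\[
-A'(0)=\Big(\sum\frac1{y_i}+O(\kappa)\Big)p^2+\kappa\sum c_iL_i^2,\qquad c_i>0 .
\]
This is positive definite for small $\kappa$. Consequently $CQ-A'(0)$ is positive definite on $\mathcal{J}_u$ for large $C$, and so is
\[
-\frac{\im H_u(t)}{\im t}=\frac{Q}{|t|^2}-A'(0)+O(|t|)
\]
for small $|t|$. All choices are uniform on $\K$.
\end{proof}

\subsection{The mass of the crossings}
By Lemma \ref{lem:arc}, $P$ has at most a simple pole at $t=0$, so the density \eqref{eq:fiber} has a finite value there. It could be zero, and we now control when this happens.

A spanning tree contains at least one edge at each vertex. The trees in which a given vertex is a leaf correspond to the spanning trees of the remaining graph. It follows that $P$ has the \emph{vertex form} at every vertex: it is a combination of $1,r_1,r_2,r_3$ and $e_2(r)$, with coefficients independent of these three resistances. This holds for edge resistances, and therefore also for half-edge resistances.

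Let $s_i,p_i,q_i$ be the half-edge resistances at $v_i$, with $s_i$ the inner one, and put $\Delta_i=e_2(s_i,p_i,q_i)$. On a fiber, $P$ is a polynomial in $r_{e_i},p_i,q_i$ with the vertex form at all four vertices. Such polynomials make up a fixed finite-dimensional space. Let $N_i$ be $\partial P/\partial r_{e_i}$ evaluated at $r_{e_j}=s_j$, $j=1,2,3$. Let $P_*=\partial^2P/\partial r_{e_i}\partial r_{e_j}$, which is the same for all $i\ne j$ and is a derivative of $N_i$. At $u$, the quantity $e_2(r)$ stays bounded as $t\to0$, by \eqref{eq:ids}. So along an arc
\[
R(y):=\lim_{t\to0}f_uP=\sum_{i=1}^3\frac{N_i}{y_i}.
\]

\begin{lem}\label{lem:residue}
Fix $\bb$ and a polynomial $P$ in the above space. If $R$ vanishes on a non-empty open set of admissible $y$, then $N_1=N_2=N_3=0$ as polynomials.
\end{lem}
\begin{proof}
The functions $p_i,q_i,\Delta_i$ are algebraic functions of $y_i$ alone. We first show that the $64$ products with one factor from each list $(1,p_i,q_i,\Delta_i)$ are linearly independent over the rational functions on the plane $\sum y_i=0$.

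Fix $i$ and drop it from the notation. By \eqref{eq:solve} and \eqref{eq:heron}, $f^2$ has a simple zero at $|y|=b+b'$. Continuation around that point sends $(p,q,\Delta)$ to $(-p,-q,\Delta)$. Also,
\[
D=4\left(y^4-(b^2+b'^2)y^2+b^4+b'^4-b^2b'^2\right)
\]
has simple zeros, because $b\ne b'$. Continuation around one of them reverses $\sqrt D$ and gives a germ $(p^*,q^*,-\Delta)$. Since
\[
\Big(\frac pq\Big)^2=\frac{b'^4(b^2-f^2)}{b^4(b'^2-f^2)}
\]
and $f^2$ has changed, $pq^*\ne qp^*$. The four vectors $(1,\pm p,\pm q,\Delta)$ and $(1,\pm p^*,\pm q^*,-\Delta)$, with equal signs in each, are therefore linearly independent.

Each of these loops lifts to a loop in the complex plane $\sum y_i=0$ that encircles a generic point of a line $y_i=\mathrm{const}$. Such a lift does not change the germs at the other two neighbors. Applying this for $i=1,2,3$ in turn proves the independence.

By \eqref{eq:ids}, $s_i=-(b_i^2p_i+b_i'^2q_i)/y_i^2$. So $R$ is a combination of the $64$ products, and all its coefficients vanish. The terms containing $\Delta_1$ come from $N_2$ and $N_3$, and the factor multiplying $\Delta_1$ is $(y_2^{-1}+y_3^{-1})\,\partial P_*/\partial p_1$. Thus $\partial P_*/\partial p_1=0$, and similarly at $v_2$ and $v_3$. Since $P_*$ depends on $v_i$ only through $p_i+q_i$, it is constant.

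It follows that $N_i=N_i^0+P_*\sum_{j\ne i}s_j$, where $N_i^0$ is a constant combination of products from the lists $(1,p_j,q_j)$. Hence
\[
R=\sum_i\frac{N_i^0}{y_i}+\frac{P_*}{y_1y_2y_3}\sum_j(b_j^2p_j+b_j'^2q_j).
\]
The functions $1/y_1$, $1/y_2$, $1/y_3$ and $1/(y_1y_2y_3)$ are linearly independent on the plane. Therefore $N_i^0=0$ and $P_*=0$.
\end{proof}

Given $\K$, let $\nu_u$ be the measure on the midpoints of the arcs from $\K$ that is obtained by evaluating the density of $\mu$, in the coordinate $t$, at $t=0$. On each fiber it is comparable to $|R(y)|\,dy$, with the same normalizing factor as in \eqref{eq:fiber}.

Let $\mathcal{B}_u(\eta)$ be the event that the four vertices of the tripod are $\eta$-regular and, for some numbering of the inner edges,
\begin{equation}\label{eq:B}
|\gamma_{e_1}|\ge\frac{\eta}{12}\,m_{e_1},\qquad a_{e_2}+a_{e_3}\le b_1+b_1' .
\end{equation}

\begin{prop}\label{prop:compare}
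For every $\eta>0$ there are a compact set $\K$ of admissible pairs and a constant $C$ such that, on almost every fiber, the $\mu$-mass of $\mathcal{B}_u(\eta)$ is at most $C$ times the mass of $\nu_u$.
\end{prop}
\begin{proof}
The normalized $\eta$-regular tripods that satisfy the second condition of \eqref{eq:B} form a compact set. So do their lists $\bb$. Regularity gives $b_i\ne b_i'$ and strict triangle inequalities at all four vertices. Hence, for small $\delta>0$, the vector
\[
y=(-a_{e_2}-a_{e_3}+\delta,\;a_{e_2}-\delta,\;a_{e_3})
\]
is admissible for $\bb$. Choose a closed disc of vectors $y$ that are admissible for all lists in a compact neighborhood of $\bb$. Finitely many such neighborhoods cover the set of lists, and they define $\K$.

Let $\|N\|$ be a norm on the coefficients of $(N_1,N_2,N_3)$. By Lemma \ref{lem:residue} and compactness, the integral of $|R|$ over the relevant disc is at least $c\|N\|$. On the other hand, on $\mathcal{B}_u(\eta)$ all resistances at the tripod are bounded, and \eqref{eq:B} gives
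\[
|P|\le C\,|\partial P/\partial r_{e_1}|\le C\|N\| .
\]
The remaining factors in \eqref{eq:fiber} are bounded there, and $\xv_u$ ranges over a bounded set.
\end{proof}

\section{Proof of the fluctuation theorem}
\subsection{Orthogonality of the jumps}
At the midpoint of an arc, let $\sigma_+$ be the limit of $\sigma$ as $t\downarrow0$.

\begin{prop}\label{prop:hardy}
Fix $\K$. Let $U$ be a set of vertices not on $e_0$, at mutual distance at least three. Let $g$ be a real $1$-Lipschitz function with $|g|\le\tau\le V$. Then
\[
\sum_{u\in U}\int\big(g(\sigma_++1)-g(\sigma_+)\big)\,d\nu_u\le C\Big(\tau\sqrt{V\log V}+\frac{V}{\sqrt{\log V}}\Big).
\]
\end{prop}
\begin{proof}
The tripods have disjoint vertex sets, so moving one does not affect the others. Condition on the set $U'\subset U$ of tripods that lie on an arc from $\K$, on these arcs, and on everything else except the parameters $t_u$. By Theorem \ref{thm:density}, the parameters have a probability density $|G|$ on $[-1,1]^{U'}$, where
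\[
G=P\prod_{u\in U'}t_uw_u(t_u).
\]
Each $w_u$ is algebraic of bounded degree, and is holomorphic without zeros in $|t|<2$. By Lemma \ref{lem:arc}, $G$ is holomorphic in the polydisc of radius $2$. It suffices to prove the conditional inequality, in which $\nu_u$ has density $|G|$ on $\{t_u=0\}$.

\emph{A holomorphic square root.} Suppose that all $\im t_u>0$ and that a non-zero complex cycle $j$ lies in the kernel of $H$. Taking the imaginary part of $H(\bar j,j)=0$ and using Lemma \ref{lem:arc}, we see that $j$ vanishes on all the tripods of $U'$. Then $j$ is in the kernel for all values of the parameters, so $G\equiv0$, which is impossible.

Thus $G$ has no zeros on the product of the open upper half-discs, and it has a holomorphic square root $F$ there. It extends continuously to the real boundary, with $\|F\|=1$ in $L^2([-1,1]^{U'})$.

\emph{One variable.} Put $n=\lceil10\log V\rceil$ and
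\[
\psi(t)=(1-it)^{-n}(1-int)^{-1},\qquad \lambda(\varphi)=\int_{-1}^1\varphi\psi\,dt .
\]
Then $\int_{-1}^1|\psi|^2\le\pi/n$. In the upper half-plane $|\psi(t)|\le(1+\im t)^{-n}$, and on the upper unit semicircle $|\psi|\le2^{-n/2}$.

Fix real values of all parameters except $t=t_u$, and let $\mathcal{M}^2=\int_{-1}^1|G|\,dt$. The function $G(t)$ is algebraic of bounded degree. By Lemma \ref{lem:app}, $|G|+|G'|\le C\mathcal{M}^2$ on the closed unit disc, and $G$ has a bounded number of zeros unless it vanishes identically. Since $F^2=G$ and $F$ is continuous,
\[
|F(t_0+iy)-F(t_0)|\le C\mathcal{M}\sqrt y
\]
for real $t_0$ and $t_0+iy$ in the closed upper unit half-disc. Deforming each contour to a vertical segment and an arc of the semicircle gives
\begin{align}
|\lambda(F)|&\le C\mathcal{M}\,2^{-n/2},\label{eq:leak}\\
|\lambda(\one_{t>t_0}F)|&\le C\mathcal{M}\,n^{-3/2}\qquad\text{if }G(t_0)=0,\label{eq:kink}\\
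\lambda(\one_{t<0}F)&=-\frac{ic_n}{n}F(0)+O(\mathcal{M}n^{-3/2}).\label{eq:jump}
\end{align}
Here $c_n=\int_0^n(1+y/n)^{-n}(1+y)^{-1}dy$ lies between two positive absolute constants.

The function $\sigma=\ind H$ jumps only at $t=0$ and at the zeros of $G$, and by at most $5$. Suppose that $G(0)\ne0$. Then the pole $Q/(\rho t)$ sends exactly one eigenvalue of $H$ from $-\infty$ to $+\infty$, so $\sigma=\sigma_++1$ for small $t<0$. Put $\Delta_u=g(\sigma_++1)-g(\sigma_+)$. In all cases, almost everywhere,
\[
g(\sigma)=O(\tau+1)+\Delta_u\one_{t<0}+\sum_{G(t_0)=0}O(1)\,\one_{t>t_0},
\]
with coefficients independent of $t$. Combining \eqref{eq:leak}--\eqref{eq:jump}, and using $\tau\le V$, we get
\begin{equation}\label{eq:signal}
n\,\lambda(g(\sigma)F)\,\overline{\lambda(\one_{t<0}F)}=\frac{c_n^2}{n}\,\Delta_u|G(0)|+O(\mathcal{M}^2n^{-3/2}).
\end{equation}

\emph{All variables.} Let $\lambda_u$ denote $\lambda$ acting in $t_u$, and define
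\[
\Pi_u\varphi=n\,\overline{\psi(t_u)}\,\lambda_u(\varphi),\qquad \chi_u=\one_{t_u<0},\qquad Y=\sum_{u\in U'}\Pi_u\chi_uF .
\]
The operator $\Pi_u$ is self-adjoint, has norm at most $\pi$, and commutes with $\Pi_w$ and $\chi_w$ for $w\ne u$. The integral of $\mathcal{M}^2$ over the other variables is one. So \eqref{eq:jump} gives $\|\Pi_u\chi_uF\|^2\le C/n$. For $u\ne w$, \eqref{eq:leak} gives
\[
|\langle\Pi_u\chi_uF,\Pi_w\chi_wF\rangle|=|\langle\Pi_u\chi_u\Pi_wF,\chi_wF\rangle|\le\pi\|\Pi_wF\|\le C\sqrt n\,2^{-n/2}.
\]
By the choice of $n$, we conclude that $\|Y\|^2\le CV/n$. Integrating \eqref{eq:signal} over the other variables and summing over $u$,
\[
\frac{c_n^2}{n}\sum_u\int\Delta_u\,d\nu_u\le|\langle g(\sigma)F,Y\rangle|+\frac{CV}{n^{3/2}}\le C\tau\sqrt{\frac Vn}+\frac{CV}{n^{3/2}} .
\]
Multiplying by $n$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
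By \eqref{eq:mix}, it suffices to bound $\mu(\sigma\in I)$ uniformly in $e_0$. Let $V$ be large. By Proposition \ref{prop:active}, with probability at least $1-\varepsilon/4$ there are $c_1V$ active vertices.

Call $u$ \emph{bad} if it is within distance three of $o$, or if some vertex within distance two of $u$ is not $\eta$-regular. By Proposition \ref{prop:regular} and Markov's inequality, we can fix $\eta$ so that, with probability at least $1-\varepsilon/4$, at most $c_1V/2$ vertices are bad. Take $\K$ from Proposition \ref{prop:compare}.

Let $u$ be active and not bad. Since $|r_h|\le(\eta m_{e(h)})^{-1}$ at $u$, some edge $e$ at $u$ has $|\gamma_e|\ge\eta m_e/12$. Let $w$ be an endpoint of $e$ at which the sum of the other two amplitudes is smallest. Then $\mathcal{B}_w(\eta)$ holds. Each $w$ arises from at most four vertices $u$. So, with probability at least $1-\varepsilon/2$, the event $\mathcal{B}_w(\eta)$ holds for at least $c_1V/8$ vertices $w$ not on $e_0$. Therefore
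\begin{equation}\label{eq:count}
\frac{c_1V}{8}\Big(\mu(\sigma\in I)-\frac\varepsilon2\Big)\le\sum_w\mu\big(\mathcal{B}_w(\eta)\cap\{\sigma\in I\}\big).
\end{equation}

Let $I$ have center $s_0$ and length $2(\tau-6)$, and let $g(s)$ be $s-s_0$ truncated to $[-\tau,\tau]$. If a fiber meets $\{\sigma\in I\}$, then $g(\sigma_++1)-g(\sigma_+)=1$ on that fiber, by \eqref{eq:five}. This difference is non-negative everywhere. Proposition \ref{prop:compare} thus bounds the $w$-th term of \eqref{eq:count} by
\[
C\int\big(g(\sigma_++1)-g(\sigma_+)\big)\,d\nu_w .
\]
Each vertex has at most nine others within distance two. So the vertices split into ten sets to which Proposition \ref{prop:hardy} applies, and we obtain
\[
\mu(\sigma\in I)\le\frac\varepsilon2+C\Big(\tau\sqrt{\frac{\log V}{V}}+\frac1{\sqrt{\log V}}\Big),
\]
where $C$ depends only on $\varepsilon$. Since $V=2\beta-2$, the right-hand side is at most $\varepsilon$ when $|I|\le c\sqrt{\beta/\log\beta}$ and $\beta$ is large. \qed

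\section{Future work}
\subsection{The logarithm}
The loss has a single source. The function $F$ is holomorphic only on a half-disc, so $\lambda(F)$ is exponentially small in $n$ but not zero, and this forces $n\asymp\log V$. A family of closed monotone curves in the fibers, bounding holomorphic discs, would make the orthogonality exact. We do not know whether such a family exists.

\subsection{Higher degrees and the upper bound}
At a vertex of degree four or more, the form $\sum j_h^2/d_h$ is usually indefinite, and Lemma \ref{lem:arc} fails. The upper bound in \eqref{eq:conj} raises a different difficulty. Our argument sees only the singular part of each local contribution to $\sigma$. An upper bound must also control the smooth part, which amounts to excluding long-range order among the signs in Theorem \ref{thm:density}.

\appendix
\section{Algebraic functions in a disc}
\begin{lem}\label{lem:app}
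For every $p$ there is $C$ with the following property. Let $G\not\equiv0$ be holomorphic in $|t|<2$ and satisfy a non-trivial polynomial equation $\Phi(t,G)=0$ of degree at most $p$. Then $G$ has at most $p$ distinct zeros, and
\[
\sup_{|t|\le1}\left(|G|+|G'|\right)\le C\int_{-1}^1|G|\,dt .
\]
\end{lem}
\begin{proof}
We may assume that $G$ is not constant and that $\Phi$ is irreducible. Then $G$ takes each value at most $p$ times. Cartwright's theorem \cite[Chapter 2]{Hay} states that a $p$-valent function $\sum g_iz^i$ in the unit disc is bounded by $A(p)\max_{i\le p}|g_i|\,(1-|z|)^{-2p}$. Hence the functions $G$, normalized so that the largest of their first $p+1$ Taylor coefficients has modulus one, form a normal family. No limit of this family vanishes identically, so their integrals over $[-1,1]$ are bounded below.
\end{proof}

\end{document}
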